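# Geometric set cover in near-linear time without dynamic data structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and He (SoCG 2020) proved that set cover for points and halfspaces in $\mathbb R^3$ has a constant-factor Monte Carlo approximation algorithm running in $O(n\log n\,(\log\log n)^3)$ time. We give a short proof of a stronger statement. We reduce the problem to explicit set systems of total size $O(n)$ and solve these by scanning a list. The algorithm is Las Vegas and takes $O(n\log n\log\log n)$ time. One further step gives the optimal $O(n\log n)$ expected time. We also improve the other two theorems of Chan and He, obtaining deterministic running times of $O(n\log^2n)$ for the unweighted problem and $O(n\log^3n)$ for the weighted problem.

## 1. Introduction

Let $X$ be a nonempty set of points in $\mathbb R^3$, let $S$ be a set of halfspaces covering $X$, and put $n=|X|+|S|$. Let $\mathrm{OPT}$ be the minimum size of a subset of $S$ that covers $X$. We want a cover of size $O(\mathrm{OPT})$. By lifting and duality, this problem includes set cover and hitting set for disks in the plane. In the weighted problem, halfspaces have nonnegative costs and total cost replaces size.

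### Previous results

Brönnimann and Goodrich [BG95], following Clarkson [Cla93], obtained a constant factor in polynomial time by combining multiplicative weights with $\varepsilon$-nets. Agarwal and Pan [AP14] achieved randomized time $O(n\log^4n)$. Chan and He [CH20] proved three bounds:

* $O(n\log n\,(\log\log n)^3)$ time with error probability $O(n^{-c})$ for any constant $c$. This is their main theorem.
* $O(n\log^3n\log\log n)$ deterministic time.
* $O(n\log^4n\log\log n)$ expected time for the weighted problem. They asked for an efficient deterministic algorithm in this case.

They later obtained $O(n\log n)$ expected time for the unweighted problem, with an answer that is correct with high probability [CH21]. This is optimal for algebraic decision trees, where even testing feasibility takes $\Omega(n\log n)$ time.

### Results

**Theorem 1 (main theorem).** *There is a randomized algorithm that always returns a cover of size $O(\mathrm{OPT})$. It runs in $O(n\log n\log\log n)$ time, both in expectation and with probability $1-\exp(-\Omega(n^{1/14}))$.*

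Stopping the algorithm at its time bound gives the main theorem of [CH20], with a smaller running time and a smaller error probability. **The whole proof is in Section 3**, using the standard tools stated in Section 2. Sections 4 and 5 prove two supplements.

**Theorem 2.** *There is a randomized algorithm that always returns a cover of size $O(\mathrm{OPT})$ and runs in $O(n\log n)$ expected time.*

**Theorem 3.** *A constant-factor approximation can be computed deterministically in $O(n\log^2n)$ time for the unweighted problem, and in $O(n\log^3n)$ time for the weighted problem.*

Theorem 2 is a Las Vegas version of the result of [CH21]. To my knowledge, both bounds in Theorem 3 are new. The second answers the question of [CH20]. No constants have been optimized.

### What is simpler

The proof in [CH20] runs multiplicative weights on the implicit geometric instance. To make this fast, it needs:

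* rounds with rescaled multiplicities;
* a sample of an adaptively growing multiset;
* a preprocessing lemma based on a hierarchy of shallow cuttings under deletions;
* a semi-dynamic approximate counting structure in each cell of another cutting;
* a separate implementation for large $\mathrm{OPT}$.

The proof in [CH21] keeps the preprocessing lemma and adds a recursion based on planar separators.

Our proof of Theorem 1 needs none of these. Given an upper bound $t$ on $\mathrm{OPT}$, we sample $t\,(n/t)^{1/7}$ points, up to a constant factor. At most 16 nets ensure that no halfspace contains many uncovered sample points. The remaining set system then has total size $O(n)$, so we write it down, and all reweighting takes place in an array. Thirteen successful samples cover $X$.

### Sources of the ideas

The outer scheme is to sample, dispose of large sets, store the small ones, solve, and repeat. It comes from the streaming algorithm of Har-Peled, Indyk, Mahabadi and Vakilian [HIMV16], where it saves space. To make it save time, we tie the sample size to $n/t$ and replace their sequential treatment of large sets by Lemma 3.

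Lemma 2 combines a greedy form of multiplicative weights (compare [You95]) with net rounding [Cla93, BG95]. The union bound in Lemma 4 is the "Occam's razor" argument [BEHW87]. Further credits appear in Section 5.

## 2. Standard tools

We work in the real RAM, and logarithms are base 2. We assume general position by symbolic perturbation. First enlarge each closed halfspace infinitesimally, so that no point of $X$ lies on a boundary. Then perturb all objects, including the copies in any multiset, by much less. No containment changes.

Map a point $p$ to the plane $p^*\colon z=p_xx+p_yy-p_z$. Map an upper halfspace $h\colon z\ge ax+by+c$ to the point $h^*=(a,b,-c)$. Then $p\in h$ exactly when $p^*$ passes below $h^*$. Lower halfspaces are treated separately, by reflection.

The following four tools are static and deterministic.

**(T1) Shallow cuttings** [Mat92, CT16]. Given $N$ planes and an integer $1\le D\le N$, one can compute in $O(N\log N)$ time a family of $O(N/D)$ interior-disjoint vertical triangular prisms, unbounded from below. Their union contains every point with at most $D$ planes below it. Each prism comes with the *list* of the $O(D)$ planes that meet it.

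Every plane below a point of a prism is in that prism's list. Planar point location finds the prism containing a query point, if there is one, in $O(\log N)$ time.

**(T2) Nets** [MSW90, CT16]. Given a multiset $R$ of halfspaces and an integer $L\ge1$, one can compute in $O(|R|\log|R|)$ time a subset $\mathrm{Net}(R,L)$ of size at most $C_0|R|/L$. It covers every point of $X$ that lies in at least $L$ members of $R$. Here $C_0$ is an absolute constant.

**(T3) Point location** [Cha93]. An arrangement of $D$ planes has $O(D^3)$ cells. After $O(D^4)$ preprocessing time, the cell containing a query point can be found in $O(\log D)$ time.

**(T4) Coverage.** The points of $X$ covered by a given $T\subseteq S$ can be found in $O(n\log n)$ time, by halfspace intersection and planar point location [BCKO08].

## 3. Proof of the main theorem

Suppose we know an integer $t$ with $\mathrm{OPT}\le t\le n$. Initially $t=n$ will do. Set
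$$r=\max\{r_0,\lceil (n/t)^{1/14}\rceil\},\qquad m=tr^2,\qquad D=r^4,$$
where $r_0\ge4$ is an integer constant chosen below. Then
$$n\le tr^{14}=mD^3=O(n).\tag{1}$$
Constants in running times may depend on $r_0$. Constants in bounds on cover sizes do not.

In Lemmas 1–3, $Y$ is any subset of $X$ with $|Y|\le m$. The *trace* of $h\in S$ is $h\cap Y$. We call $h$ *heavy* if its trace has more than $D$ points.

**Lemma 1 (writing down the instance).** *In $O(n\log n)$ time we can find all heavy halfspaces, together with a list of total size $O(n)$ containing the trace of every other halfspace. Each listed trace comes with a halfspace that realizes it.*

*Proof.* Assume $Y\neq\emptyset$ and consider the upper halfspaces. Apply (T1) to the planes dual to $Y$, with parameter $\min(D,|Y|)$. Apply (T3) to the list of each prism. This takes $O(n\log n+mD^3)$ time.

For each $h$, find the prism containing $h^*$. If there is none, then $h$ is heavy. Otherwise, locate $h^*$ in the arrangement of that prism's list. This takes $O(\log n)$ time per halfspace.

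Halfspaces with the same pair (prism, cell) have the same trace, and there are $O(mD^2)$ pairs. For each pair that occurs, compute the trace of one representative by scanning the prism's list. This also tells us whether the halfspaces of that pair are heavy. The total time and output size of the scans are $O(mD^3)$, which is $O(n)$ by (1). ∎

**Lemma 2 (solving it).** *If no halfspace is heavy, we can cover $Y$ with $O(\mathrm{OPT})$ halfspaces in $O(n\log n)$ time.*

*Proof.* Let $\ell=\lceil\log D\rceil$. Give each point of $Y$ weight 1, and start with an empty multiset $R$. Make one pass through the list of traces for each of the $2\ell$ thresholds $\theta=2^{\ell-1},2^{\ell-2},\dots,2^{-\ell}$, applying this rule:

> If the current trace has weight greater than $\theta$, add its halfspace to $R$ and halve the weight of each of its points.

The passes take $O(n\ell)=O(n\log n)$ time.

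Weights never increase. By induction, every trace has weight at most $2\theta$ before the pass with threshold $\theta$, and at most $\theta$ after it. Since $\mathrm{OPT}$ traces cover $Y$, the total weight before the pass is at most $2\theta\cdot\mathrm{OPT}$. Each addition to $R$ removes more than $\theta/2$ of this weight. So a pass makes at most $4\,\mathrm{OPT}$ additions, and
$$|R|\le 8\ell\cdot\mathrm{OPT}=O(t\log r)=O(n).$$

At the end, every point has weight at most $2^{-\ell}$, so it lies in at least $\ell$ members of $R$. Therefore $\mathrm{Net}(R,\ell)$ covers $Y$, and its size is at most $8C_0\,\mathrm{OPT}$. ∎

**Lemma 3 (removing heavy halfspaces).** *In $O(n\log n)$ time we can cover $Y$ with at most $C_1(\mathrm{OPT}+t/r)$ halfspaces, where $C_1$ is an absolute constant.*

*Proof.* While the set $H$ of heavy halfspaces is nonempty, do the following. Add $\mathrm{Net}(H,\lceil r|H|/t\rceil)$ to the cover, delete from $Y$ the points it covers, and recompute $H$ by Lemma 1. Each iteration takes $O(n\log n)$ time and adds at most $C_0t/r$ halfspaces.

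After an iteration, every surviving point lies in fewer than $r|H|/t$ members of $H$. The new heavy set $H'$ is contained in $H$, so counting incidences gives
$$|H'|\,D\le m\cdot\frac{r|H|}{t},\qquad\text{that is,}\qquad |H'|\le \frac{|H|}{r}.$$
By (1), after at most 15 iterations we have $|H|\le t/r$. If $H$ is still nonempty, the next net has threshold 1. It covers every point lying in a member of $H$, so no heavy halfspace remains. Thus there are at most 16 iterations. Finish with Lemma 2. ∎

**Lemma 4 (sampling).** *We can cover $X$ with at most $C(\mathrm{OPT}+t/r)$ halfspaces, where $C=13C_1$. The time is $O(n\log n)$, both in expectation and with probability $1-O(\exp(-n^{1/14}/2))$.*

*Proof.* Start with $U=X$ and repeat the following trial until $U$ is empty.

> Choose a uniformly random $Y\subseteq U$ of size $\min(m,|U|)$. Compute a cover $T$ of $Y$ by Lemma 3. If $T$ leaves at most $|U|/r$ points of $U$ uncovered, *accept* it: add $T$ to the output and delete the covered points from $U$. Otherwise discard $T$.

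A trial takes $O(n\log n)$ time. After 12 acceptances, (1) gives $|U|\le n/r^{12}\le m$, and the next trial covers all of $U$. So at most 13 trials are accepted, which proves the size bound.

It remains to bound the probability that a trial is rejected. We may assume $|U|>m$. We always have $|T|\le s:=2C_1t$, and the number of subsets of $S$ of size at most $s$ is at most
$$\sum_{i\le s}\binom ni\le\Big(\frac nt\Big)^{s}\sum_{i=0}^n\binom ni\Big(\frac tn\Big)^i\le r^{14s}e^t.$$
A fixed subset that leaves more than $|U|/r$ points uncovered covers $Y$ with probability at most $(1-1/r)^m\le e^{-tr}$. By the union bound, whatever happened in earlier trials, the rejection probability is at most
$$\exp\big(t(28C_1\ln r+1-r)\big)\le e^{-tr/2}\le \exp(-n^{1/14}/2).$$
The first inequality holds when $r_0$ is large enough, and the second follows from (1). Both time bounds follow. ∎

**Proof of Theorem 1.** Choose $r_0$ large enough for Lemma 4 and at least $4C^2$. Start with $t=n$ and compute a cover $T$ by Lemma 4.

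* If $|T|>2Ct/r$, then Lemma 4 forces $\mathrm{OPT}>t/r$, and hence $|T|\le2C\cdot\mathrm{OPT}$. Return $T$.
* Otherwise, replace $t$ by $|T|$, which is still at least $\mathrm{OPT}$. Recompute $r,m,D$ and repeat.

In the second case $|T|\le t/\sqrt r$, so $n/t$ is multiplied by at least
$$\sqrt r\ge\max\{2,(n/t)^{1/28}\}.\tag{2}$$
Thus $\log(n/t)$ is at least 1 after the first repetition, and it grows by a factor of at least $29/28$ in each later one. It never exceeds $\log n$. So there are $O(\log\log n)$ calls to Lemma 4. Summing their expected times, and their probabilities of exceeding the time bound, proves the theorem. ∎

## 4. The optimal running time

The loop above can start from any integer $t\in[\mathrm{OPT},n]$. By (2), a very crude starting value is enough to remove the $\log\log n$ factor. To find one, we use one more static tool. An *estimate* of an integer $a\ge0$ is an integer in $[a,2a]$.

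**(T5) Approximate counting** [AC09]. One can preprocess $N$ points in $\mathbb R^3$ in $O(N\log N)$ expected time so that an estimate of the number of points in a query halfspace is found in $O(\log N)$ expected time. The answer is always correct. Dually, one can estimate the *depth* of a point in a multiset of $N$ halfspaces, that is, the number of them that contain it.

**Lemma 5.** *Let $\kappa=n/\mathrm{OPT}$. In $O(n\log n)$ expected time we can find an integer $t\in[\mathrm{OPT},n]$ with $\mathbb E[t]=O(n/\kappa^{1/3})$.*

*Proof.* Let $d(p)$ be an estimate of the depth of $p$ in $S$. Form $P\subseteq X$ by including each $p$ independently with probability $1/d(p)$. Form a multiset $R$ with $1+a_h$ copies of each $h\in S$, where $a_h$ is an estimate of $|h\cap P|$. Counting incidences gives $\mathbb E|R|\le|S|+2|X|\le2n$.

Let $e(p)$ be an estimate of the depth of $p$ in $R$. For each power of two $L\le n$, put
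$$t_L=C_0|R|/L+|\{p\in X:e(p)<2L\}|.$$
Every point with $e(p)\ge 2L$ is covered by $\mathrm{Net}(R,L)$, and each other point needs at most one halfspace. Hence $t_L\ge\mathrm{OPT}$. Return $t=\min(n,\lfloor\min_Lt_L\rfloor)$. Since $|R|=O(n^2)$ always holds, the expected time is $O((n+\mathbb E|R|)\log n)=O(n\log n)$.

Fix $L$. A point counted in $t_L$ has depth less than $2L$ in $S$. Partition all points of depth less than $2L$ in $S$ into at most $\mathrm{OPT}$ groups, each contained in one halfspace of an optimal cover. Each of these points enters $P$ with probability at least $1/(4L)$. If at least $2L$ points of a group enter $P$, then its halfspace has at least $2L$ copies in $R$, so no point of the group is counted.

Consider a group of size $g\ge16L^2$. Its number of points in $P$ has mean $\mu\ge g/(4L)\ge4L$ and variance at most $\mu$. By Chebyshev's inequality, this number is below $2L$ with probability at most $4/\mu\le16L/g$. So every group, large or small, contributes at most $16L^2$ in expectation, and
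$$\mathbb E[t_L]\le 2C_0n/L+16L^2n/\kappa.$$
Take $L$ within a factor of two of $\kappa^{1/3}$. ∎

**Proof of Theorem 2.** Start the loop of Theorem 1 from this $t$. We have $\kappa\ge2$, and $n/t\le\kappa$ throughout. By (2), the loop makes $O(\log\kappa)$ calls to Lemma 4. It makes only $O(1)$ calls if initially $n/t\ge\kappa^{1/6}$. By Markov's inequality, this condition fails with probability $O(\kappa^{-1/6})$. The expected number of calls is therefore $O(1+\kappa^{-1/6}\log\kappa)=O(1)$. ∎

## 5. Deterministic and weighted algorithms

We now carry out the reweighting of Lemma 2 on the whole instance. Write $c_h$ for the cost of $h$ and $c(T)$ for the total cost of a multiset $T$. In this section $\mathrm{OPT}$ is the minimum cost of a cover.

We may assume that all costs lie in $[1,2n^2]$ and take $q$ distinct values, with $q=1$ in the unweighted case and $q=O(\log n)$ in general. To arrange this, find the least $\gamma$ such that the halfspaces of cost at most $\gamma$ cover $X$. Binary search with (T4) does this in $O(n\log^2n)$ time. Then $\gamma\le\mathrm{OPT}\le n\gamma$, and the case $\gamma=0$ is trivial. Discard halfspaces of cost above $n\gamma$, raise costs below $\gamma/n$ to $\gamma/n$, scale by $n/\gamma$, and round up to powers of two. This loses a factor of at most 4.

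We also use ordinary cuttings.

**(T6) Cuttings** [Cha93]. Given $N$ planes and a constant $\varepsilon>0$, one can partition $\mathbb R^3$ in $O(N)$ deterministic time into $O(1)$ simplices, each with its interior met by at most $\varepsilon N$ of the planes.

### 5.1 Covering every point many times

Choosing one representative per cell, and rounding weights to a multiset of linear size, are devices from [CH20]. We add a greedy scan of the representatives, which lets us charge their costs to the points they cover.

**Lemma 6.** *Let $Y$ be a multiset of at most $2n$ points of $X$, and let $\rho>0$ satisfy $|h\cap Y|\le\rho c_h$ for all $h\in S$. In $O(qn\log n)$ time we can find $T\subseteq S$ with $c(T)\le16|Y|/\rho$ such that every $h$ contains at most $\rho c_h/8$ points of $Y$ not covered by $T$.*

*Proof.* Split $S$ into at most $2q$ groups by cost and orientation (upper or lower), and process the groups in turn. For a group of cost $c$, let $B=\rho c$ and let $Y'$ be the currently uncovered part of $Y$. If $B<1$ or $Y'$ is empty, there is nothing to do.

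Otherwise, apply (T1) to the planes dual to $Y'$, with parameter $\min(\lfloor B\rfloor,|Y'|)$. The prisms contain $h^*$ for every $h$ in the group. Using (T6), split each prism into $O(1)$ convex cells, each crossed by at most $B/16$ planes. Choose one representative halfspace from each cell that contains some $h^*$.

Scan the representatives. Whenever one contains more than $B/16$ uncovered points, add it to $T$ and mark these points as covered. The scan reads each prism's list $O(1)$ times, so it takes $O(|Y'|)$ time. The whole group takes $O(n\log n)$ time.

We pay at most $16/\rho$ per newly covered point, which gives the cost bound. After the scan, each representative contains at most $B/16$ uncovered points. Any $h$ in the group contains at most $B/16$ points of $Y'$ outside its representative, because their dual planes cross the cell. So $h$ contains at most $B/8$ uncovered points. ∎

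Let $L$ be the least power of two with $L\ge\log(2n^3)$. We maintain a set $U\subseteq X$, positive weights $w$ on $U$, and numbers $K,\theta$ such that
$$|h\cap U|\le Kc_h\quad\text{and}\quad w(h\cap U)\le\theta c_h\qquad\text{for all }h\in S.\tag{3}$$
Initially $U=X$, $w\equiv1$ and $K=\theta=n$, and a multiset $R$ is empty. Write $W=w(U)$. Summing (3) over an optimal cover gives $W\le\theta\cdot\mathrm{OPT}$.

Repeat the following until $U$ is empty or step (b) has been performed $3L$ times.

**(a)** If $K>n\theta/W$, apply Lemma 6 to $U$ with $\rho=K$. Add $T$ to the output, delete the points it covers from $U$, and divide $K$ by 8.

**(b)** Otherwise, let $Y$ contain $\lceil nw(p)/W\rceil$ copies of each $p\in U$. Apply Lemma 6 with $\rho=2n\theta/W$. Add $T$ to $R$, divide the weights of the points it covers by 4, and halve $\theta$.

Step (a) preserves (3) and costs at most $16n/K$. It occurs only when $K>n/\mathrm{OPT}$. Since $\mathrm{OPT}\le 2n^3$, it occurs $O(\log n)$ times, and its costs are bounded by a geometric series with sum $O(\mathrm{OPT})$.

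In step (b), we have $|Y|\le2n$ and $|h\cap Y|\le(n\theta/W+K)c_h\le\rho c_h$, so Lemma 6 applies. It gives $c(T)\le16W/\theta\le16\,\mathrm{OPT}$. The points of $h\cap U$ not covered by $T$ have weight at most $(W/n)\rho c_h/8=\theta c_h/4$. After the division by 4, the covered points of $h\cap U$ also have weight at most $\theta c_h/4$. So (3) is preserved.

The loop takes $O(qn\log^2n)$ time. Any point still in $U$ at the end has weight at most $2n^2\cdot n/8^L\le4^{-L}$, by (3). Hence
$$\text{every point of }U\text{ lies in at least }L\text{ members of }R,\qquad c(R)\le48L\cdot\mathrm{OPT},\qquad |R|\le3Ln.\tag{4}$$

In the unweighted case, adding $\mathrm{Net}(R,L)$ to the output completes a cover of size $O(\mathrm{OPT})$ in $O(n\log^2n)$ time. This proves the first half of Theorem 3.

### 5.2 Weighted rounding

We use the quasi-uniform sampling of Varadarajan [Var10] and of Chan, Grant, Könemann and Sharpe [CGKS12]. The latter authors noted that it can be derandomized by conditional expectations. Here this is fast, because each point needs only $O(\log n)$ members of $R$.

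**Lemma 7.** *Let $R$ be a multiset of $O(n\log n)$ upper halfspaces, and let $k=O(\log n)$ be a power of two. Suppose every point of $U\subseteq X$ lies in at least $k$ members of $R$. Then we can deterministically cover $U$ at cost $O(c(R)/k)$ in $O(n\log^2n\log\log n)$ time.*

*Proof.* Let $k_0\ge64$ be a sufficiently large constant. If $U$ is empty, stop. If $k<k_0$, output $R$. Otherwise perform the following stage, which halves $k$.

*Rows.* The *row* of $p\in U$ consists of the $k$ members of $R$ whose bounding planes are lowest on the vertical line through $p$. All of them contain $p$. Apply (T1) to the bounding planes with parameter $k$, and read the row of $p$ from the list of the prism that this line meets. Remove duplicate rows by sorting.

*Owners.* Take any nonempty family of distinct rows, with union $R'$. Each row is the set of planes of $R'$ below some point. Apply (T1) to $R'$ and count $O(k^3)$ arrangement cells per prism. This shows that the family has $O(|R'|k^2)$ rows, which is the Clarkson–Shor bound [CS89]. So some member of $R'$ belongs to $O(k^3)$ of the rows.

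Repeatedly choose a member of $R$ that belongs to the least positive number of remaining rows. Make it the *owner* of those rows, and set them aside. Each member then owns $O(k^3)$ rows. With a heap, this takes $O((|R|+nk)\log n)$ time.

*Halving.* Imagine keeping each member of $R$ independently with probability $\frac12+k^{-1/3}$. Call a row *bad* if fewer than $k/2$ of its members are kept. By Hoeffding's inequality, a row is bad with probability at most $\exp(-2k^{1/3})$. Define
$$Z=c(\text{kept members})+k^2\sum_{\text{bad rows}}c(\text{owner of the row}).$$
For $k\ge k_0$,
$$\mathbb E Z\le\Big(\tfrac12+k^{-1/3}+O(k^5)e^{-2k^{1/3}}\Big)c(R)\le\Big(\tfrac12+2k^{-1/3}\Big)c(R)\le c(R).$$

Decide the members one at a time, never increasing the conditional expectation of $Z$. The conditional probability that a row is bad depends only on its numbers of kept and undecided members, so it can be tabulated in $O(k^2)$ time. Each decision examines only the rows containing that member. Thus we find an outcome with $Z\le\mathbb EZ$ in $O(|R|+nk)$ time.

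Output the owners of the bad rows. They cost at most $c(R)/k^2$ and cover all points with bad rows. Continue with the remaining points, the kept members, and the parameter $k/2$.

*Total cost and time.* Let $R$ and $k$ denote the initial values, and let $R_j$ be the multiset when the parameter is $j$. The product $\prod_{i\ge0}(1+4\cdot2^{-i/3})$ converges, so $c(R_j)=O(j\,c(R)/k)$. Summing over powers of two $j$, the owners cost at most $\sum_jc(R_j)/j^2=O(c(R)/k)$. The final multiset has $j<k_0$, so it also costs $O(c(R)/k)$. There are $O(\log\log n)$ stages, each taking $O(n\log^2n)$ time. ∎

By (4), each point of $U$ lies in at least $L/2$ upper members of $R$ or in at least $L/2$ lower members. Apply Lemma 7 with $k=L/2$ to each orientation and its points. This completes the cover at an additional cost of $O(c(R)/L)=O(\mathrm{OPT})$. The total time is $O(n\log^3n)$, which proves Theorem 3. ∎
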